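\documentclass{siamltex}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pol}{\mathfrak{p}}

\title{A lower bound for the $L^2$ error of all local linear discretizations of convection--dominated problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stabilized finite element methods of degree $k$ for convection--dominated problems satisfy an $L^2$ error estimate of order $k+1/2$ for solutions in $H^{k+1}$. We show that the optimal order $k+1$ is out of reach for every linear method that is assembled by a local rule. No assumption is made on the trial and test spaces, the stabilization parameters, or the treatment of the boundary. Already on uniform meshes, the worst--case error exceeds the optimal one by a positive power of the mesh P\'eclet number. The exponent is explicit in the size of the stencil, and it is attained in the limit of pure transport. For linear triangular elements with the usual stencil, the order cannot exceed $5/3$. The obstruction extends to the Oseen equations and to time--dependent problems.
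\end{abstract}

\section{Introduction}
This work concerns the $L^2$ accuracy that a discretization of a convection--dominated problem can achieve. Given an open set $\Omega\subset\R^d$, $d\ge2$, we consider
\begin{equation}\label{pde}
Lu:=-\varepsilon\Delta u+b\cdot\nabla u+\kappa u=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
with $\varepsilon,\kappa\ge0$ and $|b|=1$. If $\varepsilon=0$, the boundary condition is imposed on the inflow boundary only. Since we seek lower bounds, it suffices to treat constant coefficients.

For $\kappa>0$ and $\varepsilon\le h$, the streamline diffusion, discontinuous Galerkin, continuous interior penalty and local projection methods of degree $k$ satisfy
\begin{equation}\label{half}
\|u-u_h\|_{L^2(\Omega)}\le Ch^{k+1/2}\|u\|_{H^{k+1}(\Omega)}
\end{equation}
on shape regular meshes; see \cite{BH,JNP,JP,RST}. The best approximation is better by half an order. One would therefore like to have
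\begin{equation}\label{opt}
\|u-u_h\|_{L^2(\Omega)}\le C_*h^{k+1}\|u\|_{H^{k+1}(\Omega)},\qquad C_*\text{ independent of $h$ and $\varepsilon$}.
\end{equation}
Peterson \cite{Peterson}, Zhou \cite{Zhou} and Richter \cite{Richter08} showed that the loss in \eqref{half} does occur for the discontinuous Galerkin and streamline diffusion methods. The order $k+1$ is known on meshes adapted to the flow \cite{CDG}, and on structured meshes for smoother solutions \cite{LR,Richter88}. Each of these results concerns one particular method. Whether \emph{some} method recovers the missing half order on general meshes is a long--standing question; see \cite{JKN,RS} and, for incompressible flows, \cite{GJN}. We study it in the form \eqref{opt}. The regularity index matters here: if $u\in H^{k+2}(\Omega)$, one can solve with degree $k+1$ and project.

We give a negative answer for all linear methods that are assembled by a local rule. Let
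\begin{equation}\label{peclet}
\Pi:=\frac{h}{\varepsilon+h^2},
\end{equation}
which is comparable to the smaller of the mesh P\'eclet number $h/\varepsilon$ and $1/h$. To each such method we attach an integer $S$, determined by its stencil, and we prove the following.
\begin{itemize}
\item If the mesh is uniform in some cube and $b$ is not a lattice direction, then for all large $\Pi$ there is a solution $u\ne0$ with
\[
\|u-u_h\|_{L^2(\Omega)}\ge c\,\Pi^{(k+1)/(S-1)}\,h^{k+1}\|u\|_{H^{k+1}(\Omega)}.
\]
Hence \eqref{opt} fails whenever $\Pi\to\infty$ (Theorem \ref{th:main} and Corollary \ref{co:failure}).
\item To restore \eqref{opt}, the stencil has to grow with $\Pi$, at an explicit logarithmic rate (Corollary \ref{co:growth}).
\item The same obstruction holds for the Oseen equations and for the method of lines (Theorems \ref{th:oseen} and \ref{th:time}).
\item For $d=2$, $\varepsilon=0$ and odd $S\ge k+2$, the exponent is attained (Theorem \ref{th:sharp}).
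\end{itemize}
Nonlinear schemes are not covered. Neither are schemes whose local equations depend on the absolute position in the mesh, and for these the conclusion is false (Remark \ref{re:position}).

Two earlier lines of work are close to ours. Hedstrom \cite{Hedstrom} and Brenner, Thom\'ee and Wahlbin \cite{BTW} determined the loss of order that a fixed, stable difference scheme for a transport equation suffers on data of limited smoothness. The mechanism, an accumulation of errors at intermediate frequencies, is the one at work here. Babu\v{s}ka and Sauter \cite{BS} proved that no generalized finite element method with a nine--point stencil is free of pollution for the Helmholtz equation. As they do, we quantify over all choices of the matrix entries. We also allow any number of unknowns per cell, and we assume neither stability nor consistency. A different impossibility theorem, on fitted schemes and parabolic layers in the maximum norm, is due to Shishkin \cite{Shishkin}.

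Section \ref{s:prelim} fixes the notation, and Section \ref{s:local} describes the class of methods. The lower bound is proved in Section \ref{s:lower} and extended in Section \ref{s:ext}. Section \ref{s:sharp} contains examples that show its sharpness.

\section{Preliminaries}\label{s:prelim}
We assume that $\Omega$ contains the cube $Q=(-\ell,\ell)^d$ and that $0<h\le1$. Every $u\in C_c^\infty(Q)$ solves \eqref{pde} with $f=Lu$. A linear method thus defines a linear map $u\mapsto u_h$ on $C_c^\infty(Q)$, which we extend to complex--valued functions. We write $\|u\|_s$ for the norm of $H^s(\R^d)$.

For $j\in\Z^d$ and $R\in\mathbb{N}$, let
\begin{itemize}
\item $C_j=h(j+[0,1)^d)$ be the cell with index $j$;
\item $\omega_j^R$ be the union of the cells $C_{j+l}$ with $|l|_\infty\le R$;
\item $\bar v_j$ be the mean value of a function $v$ over $C_j$.
\end{itemize}
A Laurent polynomial $B(z)=\sum_lB_lz^l$ acts on sequences by $(B(\tau)U)_j=\sum_lB_lU_{j+l}$.

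Throughout Sections \ref{s:local}--\ref{s:ext}, $b$ is not parallel to any nonzero vector of $\Z^d$. Then $l^\perp\cap b^\perp$ is a proper subspace of $b^\perp$ for each $l\in\Z^d\setminus\{0\}$. Countably many proper subspaces do not cover $b^\perp$, so we can fix a unit vector $\eta\perp b$ such that
\begin{equation}\label{gap}
\Delta_D:=\min\{|\eta\cdot l|:\ l\in\Z^d,\ 0<|l|_\infty\le2D\}\in(0,1]\qquad\text{for all }D\ge1 .
\end{equation}

Unless stated otherwise, $C$ denotes a constant that depends only on $d$, $\ell$, the Sobolev index $s$, and an upper bound for $\kappa$.

\section{Local methods}\label{s:local}

\subsection{Assumptions}
An estimate for general meshes must hold in particular for meshes that, inside $Q$, are periodic with cells $C_j$. On such a mesh, a local assembly rule produces the same equations in every interior cell. We call a method \emph{local with parameters} $(n,R)$ if it assigns to each cell $C_j\subset Q$ a vector of unknowns $U_j\in\R^n$, which depends linearly on $f$, and the following conditions hold.
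\begin{itemize}
\item[\textbf{(A1)}] There is a matrix $A(z)=\sum_{|l|_\infty\le R}A_lz^l$, $A_l\in\R^{n\times n}$, such that $(A(\tau)U)_j=0$ whenever $\omega_j^R\subset Q$ and $f=0$ on $\omega_j^R$.
\item[\textbf{(A2)}] There are linear maps $E_l:\R^n\to L^2(C_0)$ such that, for the same indices $j$,
\[
u_h(x+hj)=\sum_{|l|_\infty\le R}(E_lU_{j+l})(x),\qquad x\in C_0 .
\]
\item[\textbf{(A3)}] The Laurent polynomial $\det A(z)$ does not vanish identically.
\end{itemize}
The $A_l$ and $E_l$ may depend on $h$, $\varepsilon$, $b$ and $\kappa$ in any way, but not on $j$ or $f$. Nothing is assumed outside $Q$.

\begin{remark}[unique solvability implies \textbf{(A3)}]
If $\det A\equiv0$, Cramer's rule gives a nonzero vector $V(z)$, whose entries are minors of $A$, with $A(z)V(z)=0$. Let $\delta_0$ be the unit sequence at the origin. Then $V(\tau)\delta_0$ is nonzero, is supported in $|j|_\infty\le(n-1)R$, and is annihilated by $A(\tau)$. For small $h$, the unknowns of these cells enter only the interior equations. Extension by zero then gives a nontrivial solution of the global homogeneous system.
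\end{remark}

\subsection{Schemes that are covered}
In each of the following cases we only require that the parameters of the method be the same on patches that are translates of each other.

\smallskip\noindent\underline{\textit{Conforming stabilized methods}}: Assign each Lagrange node to the cell that contains it. The Galerkin, streamline diffusion and Galerkin least squares methods of any fixed degree have $R=1$. Penalizing gradient jumps gives $R=2$. For local projection methods, take the macroelements as cells.

\smallskip\noindent\underline{\textit{Discontinuous, mixed and minimal residual methods}}: Collect in $U_j$ all the unknowns of the cell, including fluxes, traces and residual representatives. This covers discontinuous Galerkin methods, their hybridized versions, least squares methods, and discontinuous Petrov--Galerkin methods \cite{DG} with a fixed enrichment.

\smallskip\noindent\underline{\textit{Fitted and multiscale methods}}: Trial and test functions need not be polynomials. They may be exact solutions of local problems, as for residual--free bubbles, provided that their supports span a bounded number of cells. Any linear postprocessing on patches of bounded size can be included in the maps $E_l$.

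\subsection{A scalar recurrence}
We shall use only one consequence of locality. Let $S\ge2$ and $D\ge1$. We say that a method has a \emph{recurrence of type} $(S,D)$ if there are real numbers $c_l$, $|l|_\infty\le D$, at least one and at most $S$ of which are nonzero, such that for every $u\in C_c^\infty(Q)$
\begin{equation}\label{rec}
\sum_lc_l\,\overline{(u_h)}_{j+l}=0\qquad\text{whenever $\omega_j^D\subset Q$ and $Lu=0$ on $\omega_j^D$}.
\end{equation}

\begin{lemma}[reduction to one equation]\label{le:rec}
A local method with parameters $(n,R)$ has a recurrence of type $(S,D)$ with $S=(2nR+1)^d$ and $D=(n+1)R$. The numbers $c_l$ are the coefficients of $\det A$.
\end{lemma}
\begin{proof}
Let $P=\det A$. Its exponents satisfy $|l|_\infty\le nR$, and those of the adjugate matrix $A^{\rm adj}$ satisfy $|l|_\infty\le(n-1)R$. Suppose that $\omega_j^D\subset Q$ and that $f$ vanishes there. Then \textbf{(A1)} and \textbf{(A2)} apply at all indices within distance $nR$ of $j$. Hence
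\[
(P(\tau)U)_{j+l}=\big(A^{\rm adj}(\tau)A(\tau)U\big)_{j+l}=0\qquad\text{for }|l|_\infty\le R .
\]
By \textbf{(A2)}, the cell means at these indices have the form $\overline{(u_h)}_{j'}=\sum_{|l|_\infty\le R}m_l\cdot U_{j'+l}$, with fixed vectors $m_l\in\R^n$. Since shifts commute, the left hand side of \eqref{rec} equals $\sum_lm_l\cdot(P(\tau)U)_{j+l}=0$.
\end{proof}

\section{The lower bound}\label{s:lower}
We apply the method to waves that oscillate across the streamlines and solve $Lu=0$ in a box about $\Pi$ cells wide. The recurrence can follow such a wave only if its symbol is of size $\Pi^{-1}$ at the frequency of the wave. An exponential sum with $S$ terms cannot be that small on an interval much longer than $\Pi^{-1/(S-1)}$.

\subsection{Crosswind waves}
Set
\[
\theta_0:=\min\Big\{\frac\ell5,\frac1{1+\kappa}\Big\},\qquad M:=\lfloor\theta_0\Pi\rfloor,\qquad Q_M:=[-3Mh,3Mh]^d,
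\]
and suppose that $M\ge1$. Since $\Pi\le1/h$, we have $Mh\le\theta_0$. Fix $\chi\in C_c^\infty((-4,4)^d)$ with $\chi=1$ on $[-3,3]^d$. For $0\le t\le1$, let $\nu\ge0$ solve
\[
\frac\varepsilon h\,\nu^2+\nu=\kappa h+\frac\varepsilon h\,t^2,
\]
and define
\begin{equation}\label{wave}
\zeta:=\ii t\eta-\nu b,\qquad u_t(x):=\chi\Big(\frac x{Mh}\Big)e^{\zeta\cdot x/h}.
\end{equation}

\begin{lemma}[properties of the waves]\label{le:wave}
We have $M\nu\le1$ and $u_t\in C_c^\infty(Q)$. On $Q_M$, $u_t=e^{\zeta\cdot x/h}$ and $Lu_t=0$. Moreover, for $s\ge0$,
\begin{equation}\label{wavenorm}
\|u_t\|_s\le C(Mh)^{d/2}\Big(\frac{t+1/M}{h}\Big)^s .
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from $\nu\le\kappa h+\varepsilon/h\le(1+\kappa)/\Pi$, and the second from $4Mh<\ell$. Since $\zeta\cdot\zeta=\nu^2-t^2$ and $b\cdot\zeta=-\nu$, the equation for $\nu$ says that $Le^{\zeta\cdot x/h}=0$.

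On the support of $u_t$, whose measure is at most $(8Mh)^d$, we have $|e^{\zeta\cdot x/h}|\le e^{4\sqrt d}$. Each derivative produces a factor of at most $C(t+1/M)/h$, and $(t+1/M)/h\ge1$. This proves \eqref{wavenorm} for integer $s$. The interpolation inequality gives the remaining cases.
\end{proof}

\subsection{Testing the recurrence}
For coefficients $c_l$ as in \eqref{rec}, define
\[
p(t):=\sum_lc_le^{\ii t\eta\cdot l},\qquad\|c\|_1:=\sum_l|c_l|,\qquad K:=2d\,e^{\sqrt d}.
\]

\begin{lemma}[distance from a wave]\label{le:test}
Let $D\le M$ and $0\le t\le1/\sqrt d$, and suppose that
\begin{equation}\label{large}
|p(t)|\ge K\,\frac DM\,\|c\|_1 .
\end{equation}
If $v\in L^2(Q)$ satisfies $\sum_lc_l\bar v_{j+l}=0$ for all $|j|_\infty\le M$, then
\[
\|e^{\zeta\cdot x/h}-v\|_{L^2(Q_M)}\ge\delta\,(Mh)^{d/2},\qquad\delta:=\tfrac14\,5^{-d/2}e^{-3\sqrt d}.
\]
\end{lemma}
\begin{proof}
We proceed in three steps.

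\noindent\framebox{Step 1.} Let $a_l=c_le^{\zeta\cdot l}$ and $a=\sum_la_l$. Since $\nu|b\cdot l|\le\sqrt d\,D/M\le\sqrt d$, we have
\[
\sum_l|a_l|\le e^{\sqrt d}\|c\|_1,\qquad|a-p(t)|\le\sqrt d\,e^{\sqrt d}\,\frac DM\,\|c\|_1 .
\]
Together with \eqref{large}, this gives
\begin{equation}\label{alarge}
|a|\ge\frac{dD}M\sum_l|a_l|>0 .
\end{equation}

\noindent\framebox{Step 2.} The mean of $e^{\zeta\cdot x/h}$ over $C_j$ is $\gamma e^{\zeta\cdot j}$, where $\gamma=\int_{[0,1]^d}e^{\zeta\cdot y}\,dy$. Because $t\sqrt d\le1$ and $\nu\le1$, we have $|\gamma|\ge\operatorname{Re}\gamma\ge\frac12e^{-\sqrt d}$. The errors in the cell means, $y_j:=\gamma e^{\zeta\cdot j}-\bar v_j$, satisfy
\[
\sum_lc_ly_{j+l}=\gamma\,a\,e^{\zeta\cdot j},\qquad|j|_\infty\le M .
\]
Let $w_j=\prod_{m=1}^d(1-|j_m|/M)_+$, so that $\sum_jw_j=M^d$. We multiply the last identity by $w_je^{-\zeta\cdot j}$, sum over $j$, and shift the index:
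\begin{equation}\label{tested}
\gamma\,a\,M^d=\sum_{|j|_\infty\le2M}y_j\,e^{-\zeta\cdot j}\sum_la_lw_{j-l}.
\end{equation}

\noindent\framebox{Step 3.} We have $0\le w_j\le1$ and $|w_{j-l}-w_j|\le dD/M$ for $|l|_\infty\le D$. By \eqref{alarge}, the inner sum in \eqref{tested} is therefore at most $2|a|$ in modulus. Also $|e^{-\zeta\cdot j}|\le e^{2\sqrt d}$. Dividing by $|a|$, we obtain
\[
\sum_{|j|_\infty\le2M}|y_j|\ge\tfrac14e^{-3\sqrt d}M^d .
\]
The sum has at most $(5M)^d$ terms, and the corresponding cells lie in $Q_M$. Since $\|e^{\zeta\cdot x/h}-v\|_{L^2(C_j)}^2\ge h^d|y_j|^2$, the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{Exponential sums}
The next estimate is of Tur\'an type \cite{Turan}. We include a proof, because we need the constants.

\begin{lemma}[a frequency with large symbol]\label{le:turan}
If $0<T\le1/(2\sqrt d\,D)$, then
\[
\max_{T\le t\le2T}|p(t)|\ge\Big(\frac{T\Delta_D}{2\pi e}\Big)^{S-1}\frac{\|c\|_1}S .
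\]
\end{lemma}
\begin{proof}
Write $p(t)=\sum_{m=0}^N\beta_me^{\ii\lambda_mt}$ with $N\le S-1$ and $|\beta_0|\ge\|c\|_1/S$. By \eqref{gap}, the $\lambda_m$ are $\Delta_D$--separated. They also satisfy $|\lambda_m|\le\sqrt d\,D$. The case $N=0$ is trivial. For $N\ge1$, let $\sigma=T/N$ and
\[
q(z)=\prod_{m=1}^N(z-e^{\ii\lambda_m\sigma})=\sum_{m=0}^Nq_mz^m .
\]
Then $\sum_m|q_m|\le2^N$ and
\[
\sum_{m=0}^Nq_m\,p(T+m\sigma)=\beta_0\,e^{\ii\lambda_0T}q(e^{\ii\lambda_0\sigma}).
\]
Let $N'$ be the number of $\lambda_m$ below $\lambda_0$. Since $\sigma|\lambda_m-\lambda_0|\le\pi$ and $N'!\,(N-N')!\ge2^{-N}N!\ge(N/(2e))^N$, we have
\[
|q(e^{\ii\lambda_0\sigma})|\ge\Big(\frac{2\sigma\Delta_D}\pi\Big)^NN'!\,(N-N')!\ge\Big(\frac{T\Delta_D}{\pi e}\Big)^N .
\]
Hence $\max_{[T,2T]}|p|\ge|\beta_0|\,(T\Delta_D/(2\pi e))^N$. The base of this power is less than one, and the claim follows.
\end{proof}

\subsection{The main estimate}
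We now combine the three lemmas.

\begin{theorem}[pollution is unavoidable]\label{th:main}
Let $s>0$. There are constants $C_0,C_1>0$, depending only on $d$, $s$, $\ell$ and an upper bound for $\kappa$, with the following property. Let a method have a recurrence of type $(S,D)$, and set
\begin{equation}\label{pol}
\pol:=\frac{\Delta_D}{2\pi e}\Big(\frac\Pi{C_0SD}\Big)^{1/(S-1)} .
\end{equation}
If $\pol\ge2\sqrt d\,D$, then there is a real function $u\in C_c^\infty(Q)$, $u\ne0$, such that
\begin{equation}\label{main}
\|u-u_h\|_{L^2(Q)}\ge C_1\,\pol^s\,h^s\,\|u\|_s .
\end{equation}
\end{theorem}
\begin{proof}
\framebox{Step 1.} Take $C_0=2K/\theta_0$ and $T=1/\pol$, so that $T\le1/(2\sqrt d\,D)$. Since $\pol\ge1$, we have $\Pi\ge C_0SD$, and thus $M\ge\theta_0\Pi/2\ge KSD\ge D$. Consequently,
\begin{equation}\label{choice}
\frac1M\le\frac{KSD}M\le\frac{C_0SD}\Pi=\Big(\frac{T\Delta_D}{2\pi e}\Big)^{S-1}\le T .
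\end{equation}
By Lemma \ref{le:turan} and \eqref{choice}, some $t\in[T,2T]$ satisfies \eqref{large}. Note that $t\le1/\sqrt d$.

\noindent\framebox{Step 2.} Let $u=u_t$. For $|j|_\infty\le M$, the block $\omega_j^D$ lies in $Q_M$, where $Lu=0$. By \eqref{rec}, Lemma \ref{le:test} applies to $v=u_h$, and
\[
\|u-u_h\|_{L^2(Q)}\ge\delta\,(Mh)^{d/2}.
\]
On the other hand, \eqref{wavenorm} and \eqref{choice} give $\|u\|_s\le C(Mh)^{d/2}(T/h)^s$. This proves \eqref{main} for the complex function $u_t$.

\noindent\framebox{Step 3.} The method is linear, and the squares of both norms are additive over real and imaginary parts. Hence one of the nonzero parts of $u_t$ satisfies \eqref{main}.
\end{proof}

\begin{remark}[regularity of the data does not help]
Let $\varepsilon\le h^2$. Then $Mh\ge\theta_0/4$, and with $\chi_M=\chi(\cdot/(Mh))$ we have
\[
Lu_t=e^{\zeta\cdot x/h}\big((b-2\varepsilon\zeta/h)\cdot\nabla\chi_M-\varepsilon\Delta\chi_M\big).
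\]
This function also obeys the bound \eqref{wavenorm}. Thus \eqref{main} holds, with a smaller constant, when $\|u\|_s$ is replaced by $\|u\|_s+\|f\|_s$.
\end{remark}

\subsection{Consequences}
We first consider stencils of fixed size.

\begin{corollary}[failure of the optimal estimate]\label{co:failure}
Consider a family of local methods with fixed parameters $(n,R)$. Let $S\ge2$ bound the number of nonzero coefficients of $\det A$; for instance, $S=(2nR+1)^d$. Let $k\ge0$.
\begin{enumerate}
\item[(i)] There are $c,\Pi_0>0$ such that, whenever $\Pi\ge\Pi_0$,
\[
\sup_{0\ne u\in C_c^\infty(Q)}\frac{\|u-u_h\|_{L^2(Q)}}{h^{k+1}\|u\|_{k+1}}\ge c\,\Pi^{(k+1)/(S-1)} .
\]
In particular, \eqref{opt} fails along every sequence with $h\to0$ and $\varepsilon/h\to0$.
\item[(ii)] Let $k\ge1$, and let each map $f\mapsto u_h$ be bounded in $L^2$. For every sequence with $h\to0$ and $\varepsilon\le h^2$, there is a single function $u\in H_0^{k+1}(Q)$ such that
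\[
\limsup\,h^{-\beta}|\log h|\,\|u-u_h\|_{L^2(Q)}=\infty,\qquad\beta:=(k+1)\,\frac{S-2}{S-1}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) is Lemma \ref{le:rec} combined with Theorem \ref{th:main}. If $\varepsilon\le h^2$, then $\Pi\ge1/(2h)$, and by (i) the bounded operators $u\mapsto u-u_h$ on $H_0^{k+1}(Q)$ have norms at least $c\,h^\beta$, for a smaller $c>0$. The uniform boundedness principle gives (ii).
\end{proof}

Table \ref{tab} lists the resulting limits for some standard stencils. They hold for every choice of the stabilization.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Discretization & $S$ & bound on the order\\
\midrule
$\mathbb{P}_1$, $d=2$, coupling within elements & $7$ & $5/3$\\
$\mathbb{Q}_1$, $d=2$, coupling within elements & $9$ & $7/4$\\
$\mathbb{P}_1$, $d=2$, coupling across edges & $13$ & $11/6$\\
$\mathbb{P}_1$, $d=3$, coupling within elements & $15$ & $13/7$\\
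\bottomrule
\end{tabular}
\caption{Upper bounds for the $L^2$ order when $u\in H^2$ and $\varepsilon\le h^2$. The simplicial meshes are Kuhn triangulations, and $n=1$ in all cases.}
\label{tab}
\end{table}

The constants in Theorem \ref{th:main} do not depend on $S$ or $D$. The theorem therefore also applies when the polynomial degree or the size of the patches grows.

\begin{corollary}[necessary growth of the stencil]\label{co:growth}
Let $d=2$, and let $b$ be parallel to $(1,\alpha)$ with $\alpha=(\sqrt5-1)/2$. If a method with a recurrence of type $(S,D)$ satisfies \eqref{opt}, then
\[
\log\Pi\le C'\,S\log(2D),
\]
where $C'$ depends only on $k$, $\ell$, $\kappa$ and $C_*$. For a local method with parameters $(n,R)$, it follows that $(nR)^2\log(4nR)\ge c\log\Pi$, with $c>0$ depending on the same quantities.
\end{corollary}
\begin{proof}
For $l\in\Z^2\setminus\{0\}$, the product
\[
(l_2-\alpha l_1)\big(l_2+(1+\alpha)l_1\big)=l_2^2+l_1l_2-l_1^2
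\]
is a nonzero integer. Hence $|l_2-\alpha l_1|\ge1/(3|l|_\infty)$, and $\Delta_D\ge1/(8D)$. By Theorem \ref{th:main} and \eqref{opt},
\[
\pol\le\max\big\{2\sqrt2\,D,\ (C_*/C_1)^{1/(k+1)}\big\}.
\]
We insert \eqref{pol} and take logarithms. The last claim then follows from Lemma \ref{le:rec}.
\end{proof}

\section{Incompressible flows and evolution problems}\label{s:ext}

\subsection{The Oseen equations}
Consider
\begin{equation}\label{oseen}
L\boldsymbol u+\nabla\pi=\boldsymbol f,\qquad\operatorname{div}\boldsymbol u=0\quad\text{in }\Omega .
\end{equation}
We call a method for \eqref{oseen} local if it satisfies \textbf{(A1)}--\textbf{(A3)}, where $U_j$ contains the velocity and pressure unknowns and \textbf{(A2)} refers to the velocity $\boldsymbol u_h$. The discrete velocity may or may not be divergence free.

\begin{theorem}[Oseen equations]\label{th:oseen}
Consider a local method for \eqref{oseen}, with $(S,D)$ as in Lemma \ref{le:rec} and $\pol$ as in \eqref{pol}. If $\pol\ge2\sqrt d\,D$, there is a solution with $\pi=0$ and $0\ne\boldsymbol u\in C_c^\infty(Q)^d$ such that
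\[
\|\boldsymbol u-\boldsymbol u_h\|_{L^2(Q)}\ge C^{-1}\pol^sh^s\|\boldsymbol u\|_s .
\]
\end{theorem}
\begin{proof}
The proof of Lemma \ref{le:rec} shows that the cell means of $b\cdot\boldsymbol u_h$ satisfy the recurrence wherever $\boldsymbol f$ vanishes on $\omega_j^D$. Choose $T$ and $t$ as in the proof of Theorem \ref{th:main}, and set
\[
\boldsymbol u=\frac h{\ii t}\big(b\,(\eta\cdot\nabla u_t)-\eta\,(b\cdot\nabla u_t)\big),\qquad\pi=0 .
\]
Then $\operatorname{div}\boldsymbol u=0$. On $Q_M$ we have $\boldsymbol f=L\boldsymbol u=0$ and $b\cdot\boldsymbol u=e^{\zeta\cdot x/h}$. Lemma \ref{le:test}, applied to $v=b\cdot\boldsymbol u_h$, gives $\|\boldsymbol u-\boldsymbol u_h\|_{L^2(Q)}\ge\delta(Mh)^{d/2}$. Since $1/M\le T\le t\le2T$, \eqref{wavenorm} yields
\[
\|\boldsymbol u\|_s\le C\,\frac ht\,\|u_t\|_{s+1}\le C(Mh)^{d/2}(T/h)^s .
\]
We pass to the real or imaginary part as before.
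\end{proof}

Since the pressure vanishes, adding a norm of $\pi$ to the right hand side of \eqref{opt} does not restore that estimate.

\subsection{The method of lines}
Let $\Omega$ be bounded, and consider $\partial_tu+Lu=f$ with $u(0)=0$. In this subsection, $t$ denotes time. A semidiscretization has the form
\[
\mathbb{M}U'+\mathbb{A}U=F(f(t)),\qquad U(0)=0,\qquad u_h=\mathbb{E}U,
\]
with finitely many unknowns, a linear load $F$, and an injective map $\mathbb{E}$. We call it local with parameters $(n,R)$ if the following hold:
\begin{itemize}
\item the interior rows of $\mathbb{M}$ and $\mathbb{A}$ are given by matrices $A^{\rm m}(z)$ and $A(z)$ of the form in \textbf{(A1)};
\item the rows of $F(f)$ that belong to an interior cell $C_j$ vanish if $f=0$ on $\omega_j^R$;
\item $\mathbb{E}$ has the form in \textbf{(A2)};
\item $\det(\lambda A^{\rm m}(z)+A(z))$ does not vanish identically in $(\lambda,z)$.
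\end{itemize}

\begin{theorem}[evolution problems]\label{th:time}
Fix $n$, $R$, $k$, an integer $m\ge0$, and $\sigma,C_*\ge0$. If $\Pi$ is large enough, no local semidiscretization with parameters $(n,R)$ satisfies
\begin{equation}\label{timeopt}
\|(u-u_h)(t)\|_{L^2(\Omega)}\le C_*e^{\sigma t}h^{k+1}\|u\|_{W^{m,\infty}(0,\infty;H^{k+1}(\Omega))}
\end{equation}
for all $t>0$ and all $u\in C_c^\infty(Q\times(0,\infty))$.
\end{theorem}
\begin{proof}
Suppose that \eqref{timeopt} holds. The determinant has degree at most $n$ in $\lambda$, so we can choose $\lambda\in[\sigma+1,\sigma+2]$ for which it does not vanish identically in $z$. Fix a nonnegative function $\varphi\in C_c^\infty(0,\infty)$, $\varphi\ne0$. For $v\in C_c^\infty(Q)$, let $u=\varphi(t)v(x)$.

By \eqref{timeopt} and the injectivity of $\mathbb{E}$, the vector $U(t)$ grows at most like $e^{\sigma t}$. Its Laplace transform at $\lambda$ therefore exists and satisfies
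\[
(\lambda\mathbb{M}+\mathbb{A})\widehat U=\widehat\varphi(\lambda)\,F\big((L+\lambda)v\big).
\]
Thus $v\mapsto v_h:=\mathbb{E}\widehat U/\widehat\varphi(\lambda)$ is a local method for $L+\lambda$ with parameters $(n,R)$. Multiplying \eqref{timeopt} by $e^{-\lambda t}$ and integrating gives
\[
\|v-v_h\|_{L^2(\Omega)}\le C''h^{k+1}\|v\|_{k+1},
\]
with $C''$ independent of $h$ and $\varepsilon$. For large $\Pi$, this contradicts Theorem \ref{th:main}, applied with $\kappa+\lambda\le\kappa+\sigma+2$ in place of $\kappa$.
\end{proof}

\section{Examples}\label{s:sharp}
We give two constructions. The first shows that the exponent in Corollary \ref{co:failure} cannot be improved as a function of $S$. The second shows that translation invariance is needed. In both, $\Omega=\R^2$, $\varepsilon=0$, $\kappa>0$, and $b=b_1(1,\alpha)$ with $b_1>0$ and $0<\alpha<1$. Constants may now also depend on $k$, $\alpha$, $\kappa$ and the integer $r$ below.

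\subsection{A scheme that attains the bound}
Let $k\ge1$ and $2r\ge k+1$. Let $B_h$ be the centered tensor product B--spline of order $2r$, normalized so that convolution with $B_h$ has the symbol
\[
\gamma(\theta)=\prod_{m=1}^2\Big(\frac{\sin(\theta_m/2)}{\theta_m/2}\Big)^{2r},\qquad\theta=h\xi .
\]
The function $v=B_h*u$ solves $Lv=B_h*f$. Integration along a characteristic gives
\begin{equation}\label{char}
v(x)=\rho\,v\big(x-h(1,\alpha)\big)+G(x),
\end{equation}
where
\[
\rho=e^{-\kappa h/b_1},\qquad G(x)=\int_0^{h/b_1}e^{-\kappa\sigma}(B_h*f)(x-\sigma b)\,d\sigma .
\]
Let $w_m$, $1-r\le m\le r$, be the weights of Lagrange interpolation at the point $\alpha$ from the nodes $1-r,\dots,r$. We seek $U\in\ell^2(\Z^2)$ such that
\begin{equation}\label{scheme}
U_j=\rho\sum_{m=1-r}^rw_mU_{j-(1,m)}+G(hj).
\end{equation}

To define $u_h=\mathbb{E}U$, note that convolution with $B_h$ is a bijection of $\mathbb{Q}_k$. So for each $j$ there is a unique $q_j\in\mathbb{Q}_k$ with $(B_h*q_j)(h(j+l))=U_{j+l}$ for $l\in\{0,\dots,k\}^2$. Let $\mathbb{E}U$ be the continuous piecewise $\mathbb{P}_k$ function on the Kuhn triangulation that agrees with $q_j$ at the Lagrange nodes in $C_j$. By scaling and the Bramble--Hilbert lemma,
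\begin{equation}\label{reconstruction}
\|\mathbb{E}U\|_{L^2}\le Ch\|U\|_{\ell^2},\qquad\big\|u-\mathbb{E}\big(v(hj)\big)_j\big\|_{L^2}\le Ch^{k+1}\|u\|_{k+1}.
\end{equation}
This is a local method with $n=1$, and its stencil has $S=2r+1$ points.

\begin{theorem}[sharpness of the exponent]\label{th:sharp}
The scheme \eqref{scheme} is uniquely solvable, and for all $u\in C_c^\infty(\R^2)$
\[
\|u-u_h\|_{L^2(\R^2)}\le C\,h^{(k+1)\frac{S-2}{S-1}}\,\|u\|_{k+1}.
\]
\end{theorem}
\begin{proof}
\framebox{Step 1.} Let $g(\vartheta)=\sum_mw_me^{-\ii m\vartheta}$. We claim that, for some $c>0$,
\begin{equation}\label{diss}
|g(\vartheta)-e^{-\ii\alpha\vartheta}|\le C\vartheta^{2r},\qquad1-|g(\vartheta)|\ge c\,\vartheta^{2r},\qquad|\vartheta|\le\pi .
\end{equation}
The stability of these weights is classical \cite{IS,Strang}; we give a short proof. The explicit form of the weights and the binomial theorem yield
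\begin{equation}\label{derivative}
\big(e^{\ii\alpha\vartheta}g\big)'=-\mu\,e^{\ii(\alpha-1/2)\vartheta}\,\psi,
\end{equation}
where
\[
\psi=\sin^{2r-1}\frac\vartheta2,\qquad\mu=\frac{2^{2r-1}}{(2r-1)!}\prod_{m=1-r}^r|\alpha-m| .
\]
Since $g(0)=1$, the first bound in \eqref{diss} follows.

Let $X=\operatorname{Re}(e^{\ii\vartheta/2}g)$. From \eqref{derivative} we obtain
\[
X''+(\alpha-\tfrac12)^2X=-\mu\psi'\le0\quad\text{on }[0,\pi],\qquad(|g|^2)'=-2\mu\psi X .
\]
We have $X(0)=1$ and $X(\pi)=0$. The number $(\alpha-\frac12)^2$ lies below $1$, the first Dirichlet eigenvalue of $(0,\pi)$, so the maximum principle gives $X>0$ on $[0,\pi)$. Hence $1-|g(\vartheta)|^2=2\mu\int_0^\vartheta\psi X\ge c\,\vartheta^{2r}$ on $[0,\pi]$. As $|g|$ is even, \eqref{diss} follows.

\noindent\framebox{Step 2.} The symbol of \eqref{scheme} is $a(\theta)=1-\rho e^{-\ii\theta_1}g(\theta_2)$. Let $\theta_2'$ be the distance from $\theta_2$ to $2\pi\Z$. By \eqref{diss},
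\[
|a(\theta)|\ge c\,\big(h+(\theta_2')^{2r}\big),
\]
so the scheme is uniquely solvable. Subtracting \eqref{scheme} from \eqref{char}, we find that $v(hj)-U_j=y(hj)$, where
\[
\widehat y(\xi)=\Sigma(h\xi)\,\widehat u(\xi),\qquad\Sigma(\theta)=\frac{\rho\,e^{-\ii\theta_1}\big(e^{-\ii\alpha\theta_2}-g(\theta_2)\big)\gamma(\theta)}{a(\theta)} .
\]
For $|\theta_2|\le\pi$, we bound the numerator by means of \eqref{diss}. For $|\theta_2|>\pi$, we use that the second factor of $\gamma$ is at most $C(\theta_2')^{2r}|\theta_2|^{-2r}$. In both cases,
\[
|\Sigma(\theta)|\le C\,\frac{\min\{1,|\theta|^{2r}/h\}}{(1+|\theta_1|)(1+|\theta_2|)} .
\]

\noindent\framebox{Step 3.} The Poisson summation formula and the Cauchy--Schwarz inequality give
\[
h^2\sum_j|y(hj)|^2\le C\int_{\R^2}(1+h|\xi_1|)^2(1+h|\xi_2|)^2\,|\widehat y(\xi)|^2\,d\xi .
\]
Since $k+1\le2r$, we have $\min\{1,|\theta|^{2r}/h\}\le|\theta|^{k+1}h^{-(k+1)/(2r)}$. Therefore
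\[
h\,\big\|\big(v(hj)-U_j\big)_j\big\|_{\ell^2}\le C\,h^{(k+1)(1-1/(2r))}\|u\|_{k+1}.
\]
Combining this with \eqref{reconstruction} proves the theorem.
\end{proof}

For irrational $\alpha$, Theorem \ref{th:sharp} and Corollary \ref{co:failure} determine the order of this scheme exactly. As $S\to\infty$, that order tends to $k+1$. We do not claim that the exponent is sharp for $\varepsilon>0$, or for the particular stencils of Table \ref{tab}.

\subsection{A scheme that is not translation invariant}
The second construction places its unknowns on streamlines, in the spirit of Glimm's scheme \cite{Glimm}.

\begin{remark}[the equations must not depend on $j$]\label{re:position}
Let
\[
x_j=h\big(j_1,\ \alpha j_1+\lfloor j_2-\alpha j_1\rfloor\big).
\]
These points lie within distance $h$ of $hj$, and they form the lattice generated by $h(1,\alpha)$ and $h(0,1)$. Moreover, $x_j-h(1,\alpha)=x_{j'}$, where $j'$ is either $j-(1,0)$ or $j-(1,1)$. By \eqref{char}, the two--point scheme
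\[
U_j=\rho\,U_{j'}+G(x_j)
\]
has the exact solution $U_j=v(x_j)$. Reconstruct $u_h$ as above, with $q_j\in\mathbb{P}_k$ determined from a principal lattice of points $x_l$ near $x_j$. The Bramble--Hilbert lemma then gives \eqref{opt}.

This method is linear and sparse. However, for irrational $\alpha$ the choice of $j'$ depends on $j$ aperiodically, and no rule that sees only a patch of the mesh can make it. Thus \eqref{opt} can be achieved by using the global position of the streamlines, while by Corollary \ref{co:failure} it cannot be achieved by any choice of local stabilization.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BS} I.~Babu\v{s}ka and S.~A. Sauter, \emph{Is the pollution effect of the FEM avoidable for the Helmholtz equation considering high wave numbers?}, SIAM J. Numer. Anal., 34 (1997), pp.~2392--2423.
\bibitem{BTW} P.~Brenner, V.~Thom\'ee, and L.~B. Wahlbin, \emph{Besov Spaces and Applications to Difference Methods for Initial Value Problems}, Lecture Notes in Math. 434, Springer, 1975.
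\bibitem{BH} E.~Burman and P.~Hansbo, \emph{Edge stabilization for Galerkin approximations of convection--diffusion--reaction problems}, Comput. Methods Appl. Mech. Engrg., 193 (2004), pp.~1437--1453.
\bibitem{CDG} B.~Cockburn, B.~Dong, and J.~Guzm\'an, \emph{Optimal convergence of the original DG method for the transport--reaction equation on special meshes}, SIAM J. Numer. Anal., 46 (2008), pp.~1250--1265.
\bibitem{DG} L.~Demkowicz and J.~Gopalakrishnan, \emph{A class of discontinuous Petrov--Galerkin methods. Part I: The transport equation}, Comput. Methods Appl. Mech. Engrg., 199 (2010), pp.~1558--1572.
\bibitem{GJN} B.~Garc\'ia-Archilla, V.~John, and J.~Novo, \emph{On the convergence order of the finite element error in the kinetic energy for high Reynolds number incompressible flows}, Comput. Methods Appl. Mech. Engrg., 385 (2021), 114032.
\bibitem{Glimm} J.~Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math., 18 (1965), pp.~697--715.
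\bibitem{Hedstrom} G.~W. Hedstrom, \emph{The rate of convergence of some difference schemes}, SIAM J. Numer. Anal., 5 (1968), pp.~363--406.
\bibitem{IS} A.~Iserles and G.~Strang, \emph{The optimal accuracy of difference schemes}, Trans. Amer. Math. Soc., 277 (1983), pp.~779--803.
\bibitem{JKN} V.~John, P.~Knobloch, and J.~Novo, \emph{Finite elements for scalar convection-dominated equations and incompressible flow problems: a never ending story?}, Comput. Vis. Sci., 19 (2018), pp.~47--63.
\bibitem{JNP} C.~Johnson, U.~N\"avert, and J.~Pitk\"aranta, \emph{Finite element methods for linear hyperbolic problems}, Comput. Methods Appl. Mech. Engrg., 45 (1984), pp.~285--312.
\bibitem{JP} C.~Johnson and J.~Pitk\"aranta, \emph{An analysis of the discontinuous Galerkin method for a scalar hyperbolic equation}, Math. Comp., 46 (1986), pp.~1--26.
\bibitem{LR} P.~Lesaint and P.-A. Raviart, \emph{On a finite element method for solving the neutron transport equation}, in Mathematical Aspects of Finite Elements in Partial Differential Equations, Academic Press, 1974, pp.~89--123.
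\bibitem{Peterson} T.~E. Peterson, \emph{A note on the convergence of the discontinuous Galerkin method for a scalar hyperbolic equation}, SIAM J. Numer. Anal., 28 (1991), pp.~133--140.
\bibitem{Richter88} G.~R. Richter, \emph{An optimal-order error estimate for the discontinuous Galerkin method}, Math. Comp., 50 (1988), pp.~75--88.
\bibitem{Richter08} G.~R. Richter, \emph{On the order of convergence of the discontinuous Galerkin method for hyperbolic equations}, Math. Comp., 77 (2008), pp.~1871--1885.
\bibitem{RS} H.-G. Roos and M.~Stynes, \emph{Some open questions in the numerical analysis of singularly perturbed differential equations}, Comput. Methods Appl. Math., 15 (2015), pp.~531--550.
\bibitem{RST} H.-G. Roos, M.~Stynes, and L.~Tobiska, \emph{Robust Numerical Methods for Singularly Perturbed Differential Equations}, 2nd ed., Springer, 2008.
\bibitem{Shishkin} G.~I. Shishkin, \emph{Approximation of the solutions of singularly perturbed boundary-value problems with a parabolic boundary layer}, USSR Comput. Math. Math. Phys., 29 (1989), pp.~1--10.
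\bibitem{Strang} G.~Strang, \emph{Trigonometric polynomials and difference methods of maximum accuracy}, J. Math. and Phys., 41 (1962), pp.~147--154.
\bibitem{Turan} P.~Tur\'an, \emph{On a New Method of Analysis and Its Applications}, Wiley, 1984.
\bibitem{Zhou} G.~Zhou, \emph{How accurate is the streamline diffusion finite element method?}, Math. Comp., 66 (1997), pp.~31--44.
\end{thebibliography}

\end{document}
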